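# Output variance of a finite-buffer queue by Poisson sampling: a proof of the BRAVO conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic variance of the departure process of the GI/G/1/K queue when the buffer is large. At critical load the index of dispersion tends to $(c_a^2+c_s^2)/3$, as Nazarathy conjectured in 2011, and finite variances suffice. We also obtain an explicit limit that is locally uniform in the load, and the joint limit in time horizon and buffer size. The proofs sample the queue at Poisson epochs and cut its path at the first regeneration after each sample.

**Keywords.** GI/G/1/K queue ∘ Poisson sampling ∘ departure process ∘ asymptotic variance ∘ BRAVO effect

## 1. Introduction

The output of one queue is often the input of another, so its variability matters as well as its rate. Let $D(t)$ count the departures up to time $t$ from a single-server queue with capacity $K$ and load $\rho$. The usual measure of variability is
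$$v_K(\rho):=\lim_{t\to\infty}\frac{\operatorname{Var}D(t)}{\mathrm E D(t)}.$$
Write $c_a^2$ and $c_s^2$ for the squared coefficients of variation of the interarrival and service times. For large $K$ one expects the value $c_a^2$ in underload and $c_s^2$ in overload. In the M/M/1/K queue both equal 1, yet $v_K(1)\to 2/3$ [10]. This is the BRAVO effect ("balancing reduces asymptotic variance of outputs"). On numerical evidence, Nazarathy [8] conjectured that, at least for light-tailed distributions, the GI/G/1/K queue satisfies
$$\lim_{K\to\infty}v_K(1)=\tfrac13(c_a^2+c_s^2).\tag{1}$$

The main objective of this paper is to prove (1). The difficulty is the order of the limits. A diffusion approximation describes time windows of length of order $K^2$, whereas $v_K$ involves infinitely many such windows. Busy cycles are independent, but they live on the wrong scale: their moments are determined by rare long cycles.

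*Contributions.* We assume only that $0<\sigma^2:=c_a^2+c_s^2<\infty$.

∘ We prove (1) as the case $\rho=1$ of a locally uniform approximation of $v_K(\rho)$ by $v(2K(\rho-1)/\sigma^2)$, where
$$v(\beta):=\frac{\sinh\beta-\beta}{4\sinh^3(\beta/2)}\Big(c_a^2e^{-\beta/2}+c_s^2e^{\beta/2}\Big).\tag{2}$$
By continuity, $v(0)=\sigma^2/3$, $v(-\infty)=c_a^2$ and $v(\infty)=c_s^2$.

∘ We show that, if $c_a,c_s>0$, the variability dips below both $c_a^2$ and $c_s^2$ within $O(1/K)$ of critical load.

∘ At critical load we find the limit of $\operatorname{Var}D(t)/t$ when $t$ and $K$ grow at arbitrary relative speeds. It connects the constant $1/3$ with the infinite-buffer constant $1-2/\pi$.

*Background and related literature.* Finite-buffer BRAVO limits were obtained for birth–death queues in [10] and, in the many-server regime, in [4]. For an infinite buffer, the limit $(1-2/\pi)\sigma^2$ was established in [1] under additional conditions, and in [9] under moments of order $2+\varepsilon$; see also [5]. To our knowledge (1) has remained open.

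Variance constants for the regulators of Brownian motion on an interval were computed by Williams [14] and used as queueing approximations by Berger and Whitt [3]. Formula (2) is a Brownian computation of that kind. What is new is that it is the limit of the queue's asymptotic variance. A corresponding limit for a first-order quantity, the loss proportion, is in [13]. The variance formula for regenerative processes goes back to Smith [11].

Our method is adapted from Mandjes and Ravner [7]. To construct hypothesis tests, they observe a storage system at Poisson epochs, use its returns to zero to form i.i.d. blocks, and exploit explicit transforms at an exponential time. Here the observations are a proof device, and their rate is matched to the buffer size. With renewal input, an observation that finds the system empty is not a regeneration point, so we close each block at the next true regeneration.

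*Organization.* Section 2 describes the model. Section 3 expresses the variance through the sampled cycles, and Section 4 bounds their moments. Section 5 proves the main theorem, and Section 6 treats finite horizons. Section 7 contains concluding remarks. Two longer proofs are in the appendix.

## 2. Model and preliminaries

### 2.1. Model

Let $(U_i)$ and $(V_i)$ be independent i.i.d. sequences of strictly positive random variables, with mean 1 and variances $c_a^2$ and $c_s^2$. Customers arrive at the epochs $a_j:=(U_1+\dots+U_j)/\rho$, $j\ge0$, at a system that is empty before time 0. The system holds at most $K\ge2$ customers, and those who find it full are lost. The $m$-th admitted customer has service time $V_m$. At a tie, the departure is processed first. We allow $K=\infty$ only when $\rho=1$, and we put $\delta:=\rho-1$.

Define $\rho^*:=\sup\{\rho:\mathrm P(U_1>\rho V_1)>0\}$. Since $\sigma^2>0$, we have $\rho^*\in(1,\infty]$. If $\rho\ge\rho^*$, no interarrival time exceeds any service time. The server then never idles, and $v_K(\rho)=c_s^2$. From now on $\rho$ stays in a compact subset of $(0,\rho^*)$. Constants $C$ may depend on this set and on the two distributions, but not on $K$.

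Let $A(t)$, $L(t)$, $B(t)$ and $I(t)=t-B(t)$ be the arrivals, losses, busy time and idle time in $[0,t]$. Let $Q(t)$ be the number in the system, and let $S(t):=\max\{m:V_1+\dots+V_m\le t\}$. Put $\hat A(t):=A(t)-\rho t$, $\hat S(t):=S(t)-t$ and
$$\hat X(t):=\hat A(t)-\hat S(B(t)),\qquad X(t):=\hat X(t)+\delta t.$$
Then
$$Q=X+I-L,\qquad D(t)-t=\hat S(B(t))-I(t).\tag{3}$$
Here $I$ increases only when $Q=0$, and $L$ only when $Q=K$. With $M^a_m:=\sum_{i\le m}(1-U_i)$ and $M^s_m:=\sum_{i\le m}(1-V_i)$, we have
$$|\hat A(t)|\le1+\max_{m\le A(t)}|M^a_m|,\qquad|\hat S(t)|\le1+\max_{m\le S(t)+1}|M^s_m|.\tag{4}$$

### 2.2. Poisson sampling

A *regeneration* is time 0, or an arrival that ends an idle period of positive length. Regenerations divide the path into i.i.d. busy cycles. We probe the system at the epochs of an independent Poisson process of rate $1/n$, where $n\ge1$ is ours to choose. A busy cycle is *marked* if it contains a probe. A *probe cycle* is a run of busy cycles up to and including the next marked one.

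The busy cycles together with their marks are i.i.d. Hence probe cycles are i.i.d., and after an unmarked busy cycle the remainder of a probe cycle is an independent copy of the whole.

The first probe cycle is $[0,\tau)$, where $\tau$ is the first regeneration after the first probe $T$. In particular, $\mathrm E\tau\ge n$. Let $N^a$, $N$, $\Lambda$ and $J$ be its arrivals, departures, losses and idle time. Then
$$N^a=N+\Lambda,\qquad \tau=N-M^s_N+J=(N^a-M^a_{N^a})/\rho.\tag{5}$$
Given $T$ and $(U_i)$, the count $N$ is a stopping time for $(V_i)$. Given $T$ and $(V_i)$, the count $N^a$ is a stopping time for $(U_i)$.

### 2.3. Standard tools

We use the following facts.

∘ *Wald and Doob* [2]. If $M$ is a centered random walk with step variance $c^2$ and $\nu$ is an integrable stopping time, then $\mathrm EM_\nu=0$, $\mathrm EM_\nu^2=c^2\mathrm E\nu$ and $\mathrm E\max_{m\le\nu}M_m^2\le4c^2\mathrm E\nu$.

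∘ *Lorden's inequality* [6]. In a renewal process with steps distributed as $Y$, the mean distance from any fixed level to the next epoch is at most $\mathrm EY^2/\mathrm EY$.

∘ *The renewal functional central limit theorem* [12]. If $n\to\infty$ and $\rho\to1$, then $(\hat A(n\,\cdot),\hat S(n\,\cdot))/\sqrt n$ converges weakly to independent Brownian motions $(W_a,W_s)$ with variances $c_a^2$ and $c_s^2$. For any admissible loads, $\hat X(n\,\cdot)/\sqrt n$ is tight with continuous limit points, because $B$ is 1-Lipschitz.

∘ *Reflection* [12, Ch. 14]. The map taking a path to its reflection on $[0,1]$, or on $[0,\infty)$, together with the regulators, is continuous under locally uniform convergence.

We write $\|\cdot\|_k$ for the $L^k$ norm, and UI for "uniformly integrable".

## 3. Probe cycles

In this section $K<\infty$. We first bound the size of a probe cycle.

**Lemma 1.** *Suppose that, whenever a service starts, the system empties within $b$ services with conditional probability at least $p$. Then*
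$$\|N\|_4+\|N^a\|_2\le C(n+b/p).$$

*Proof.* Chernoff's bound gives $\mathrm P(U_1+\dots+U_m\le m/2)\le e^{-cm}$ for some $c>0$. Thus any random time $\Theta$ satisfies $\mathrm P(A(\Theta)>m)\le\mathrm P(\Theta\ge m/(2\rho))+e^{-cm}$. It follows that
$$\|A(\Theta)\|_k\le C(1+\|\Theta\|_k),\qquad k=2,4.\tag{6}$$
At most $A(T)$ services start by time $T$. The services that start in $(T,\tau)$ belong to a single busy period, so their number exceeds $ib$ with probability at most $(1-p)^i$. This bounds $\|N\|_4$.

Any idle period after $T$ ends the probe cycle, so $N^a\le A(T+B(\tau))$. Since $B(\tau)=N-M_N^s$, Wald's identity and (6) bound $\|N^a\|_2$. □

**Lemma 2.** *For every $j\ge1$, the hypothesis of Lemma 1 holds with $b=K+j$ and*
$$p=p_j:=\mathrm P\big(V_1+\dots+V_{K+j}\le(U_1+\dots+U_j)/\rho\big).$$
*Moreover, $p_j>0$ for large $j$.*

*Proof.* When a service starts, at most $K$ customers are present. Consider the service times from this one on, and the interarrival times that follow the next arrival. These are independent of the past. If they satisfy the displayed inequality, at most $j$ customers arrive during $K+j$ uninterrupted services, so the system empties.

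As $\rho<\rho^*$, there are $x<x'$ with $\mathrm P(V_1\le x)>0$ and $\mathrm P(U_1/\rho\ge x')>0$. Hence $p_j>0$ once $jx'\ge(K+j)x$. □

By (5), all the cycle variables are therefore square integrable. Put
$$\theta:=\frac{\mathrm EN}{\mathrm E\tau},\qquad Z:=N-\theta\tau,\qquad Z^*:=\sup_{t\le\tau}|D(t)-\theta t|.$$
Wald's identity gives $\mathrm E\tau=\mathrm EN+\mathrm EJ=\mathrm EN^a/\rho$. Substituting (5) yields two expressions for $Z$:
$$Z=\theta\Big(M^s_N-J+\frac{\mathrm EJ}{\mathrm EN}N\Big)=\frac\theta\rho M^a_{N^a}-\Lambda+\frac{\mathrm E\Lambda}{\mathrm EN^a}N^a.\tag{7}$$

**Proposition 3.** *For each $t>0$ there is a number $\bar\nu$ with $0\le\bar\nu-t/\mathrm E\tau\le\mathrm E\tau^2/(\mathrm E\tau)^2$ such that, for all $y>0$,*
$$\Big|\sqrt{\operatorname{Var}D(t)}-\sqrt{\bar\nu\,\mathrm EZ^2}\Big|\le2\Big(y^2+\bar\nu\,\mathrm E[(Z^*)^2;Z^*>y]\Big)^{1/2}.\tag{8}$$
*Consequently $v_K(\rho)$ exists and equals $\mathrm EZ^2/\mathrm EN$, for every choice of $n$.*

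*Proof.* Let $\nu$ be the index of the probe cycle containing $t$, and put $\bar\nu:=\mathrm E\nu$. The bounds on $\bar\nu$ follow from Wald's identity and Lorden's inequality.

The sum $Z_1+\dots+Z_\nu$ has mean 0 and variance $\bar\nu\,\mathrm EZ^2$. It differs from $D(t)-\theta t$ by at most $2Z_\nu^*$, and
$$(Z_\nu^*)^2\le y^2+\sum_{i\le\nu}(Z_i^*)^2\mathbf 1(Z_i^*>y).$$
This proves (8), and also shows that $\mathrm ED(t)/t\to\theta$. Now divide (8) by $\sqrt t$, and let first $t\to\infty$ and then $y\to\infty$. □

## 4. Moment bounds

From here on, limits are taken along a sequence of systems with $K\to\infty$ and $n\to\infty$.

**Lemma 4.** *Let $M$ be $M^a$ or $M^s$, and let $\nu$ be a stopping time with $\|\nu\|_2=O(n)$. Then $\max_{m\le\nu}M_m^2/n$ is UI.*

*Proof.* Put $k:=\lceil hn\rceil$ for a fixed $h$. The maximum of $|M_m-M_k|$ over $k\le m\le\nu$ has $L^2$ norm at most $C(\mathrm E(\nu-k)^+)^{1/2}\le C\sqrt{n/h}$.

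Up to time $k$, split each step into a bounded centered part and a centered remainder of variance at most $\varepsilon$. By Doob's inequality, the first part contributes $O(\sqrt n)$ in $L^4$, and the second at most $2\sqrt{\varepsilon k}$ in $L^2$. Taking $h$ large and then $\varepsilon$ small, we see that $\max_{m\le\nu}|M_m|/\sqrt n$ is arbitrarily close in $L^2$ to families bounded in $L^4$. □

By the *fall* of $X$ on an interval we mean the supremum of $X(u)-X(t)$ over $u\le t$ in that interval. From the last loss before an emptying to that emptying, (3) shows that $X$ decreases by exactly $K$. Therefore:

(F) *On an interval where the fall of $X$ is less than $K$, the system does not empty after a loss.*

**Lemma 5.** *Suppose that $n=O(K^2)$ and that $\delta\sqrt n$ is bounded below. Then $I(cn)/\sqrt n$ is tight for each $c$, and $I(T)^2/n$ is UI. If $K<\infty$, then also $\mathrm E(J-I(T))^2=o(n+\mathrm EN)$.*

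*Proof.* Fix $\varepsilon>0$ with $\varepsilon\sqrt n\le K$. By tightness of $\hat X(n\,\cdot)/\sqrt n$, we can split $[0,cn]$ into a fixed number of intervals such that, with probability as close to 1 as desired, the fall of $X$ on each is less than $\varepsilon\sqrt n$. By (F) and (3), the increase of $I$ on such an interval is at most this fall. Hence $I(cn)/\sqrt n$ and $I(T)/\sqrt n$ are tight.

Truncate each idle period at $\sqrt n$, and let $\tilde J$ be the total truncated idle time in the busy cycles preceding the first marked one. As $\tilde J\le I(T)$, there is an $x$ with $\mathrm P(\tilde J>x\sqrt n)\le1/2$. When the partial sums of $\tilde J$ first exceed $x\sqrt n$, they are at most $(x+1)\sqrt n$, and the probe cycle starts afresh. Thus
$$\mathrm P\big(\tilde J>k(x+1)\sqrt n\big)\le2^{-k},\qquad k\ge1.$$
Distinct idle periods lie in distinct interarrival intervals, so
$$I(T)\le\tilde J+\sqrt n+\sum_{i\le A(T)}Y_i,\qquad Y_i:=(U_i/\rho-\sqrt n)^+.$$
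Since $\mathrm EU_1^2<\infty$, we have $\mathrm EY_1^2=o(1)$ and $\mathrm EY_1=o(n^{-1/2})$. By Wald's identity and (6), the last sum has $L^2$ norm at most
$$\big(\mathrm EA(T)\,\mathrm EY_1^2\big)^{1/2}+\|A(T)\|_2\,\mathrm EY_1=o(\sqrt n).$$
Hence $I(T)^2/n$ is UI.

Finally, $0\le J-I(T)\le\max_{i\le N^a}U_i/\rho$. Put $y:=\|J-I(T)\|_2$. Truncation at $n^{1/4}$ gives $y^2\le\sqrt n+o(1)\,\mathrm EN^a$. Moreover, $\mathrm EN^a=\rho(\mathrm EN+\mathrm EJ)\le\rho(\mathrm EN+n+y)$. The last claim follows. □

The next two lemmas handle loads away from balance. They are proved in the appendix.

**Lemma 6.** *If $\delta K\to-\infty$ and $n=K/|\delta|$, then $\|N^a\|_2=O(n)$ and $\mathrm E\Lambda^2=o(n)$.*

**Lemma 7.** *If $\delta K\to\infty$ and $n=K^2$, then $\mathrm EN/n\to\infty$ and $\|N\|_2=O(\mathrm EN)$.*

## 5. Asymptotic variance

**Theorem 8.** *For every compact set $\mathscr C\subset(0,\rho^*)$,*
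$$\lim_{K\to\infty}\ \sup_{\rho\in\mathscr C}\Big|v_K(\rho)-v\Big(\frac{2K(\rho-1)}{\sigma^2}\Big)\Big|=0.$$
*In particular, $v_K(\rho)$ tends to $c_a^2$ for $\rho<1$, to $(c_a^2+c_s^2)/3$ for $\rho=1$, and to $c_s^2$ for $\rho>1$.*

The proof has two parts.

∘ Near balance, a probe cycle converges to a cycle of reflected Brownian motion, and Section 4 supplies convergence of its second moments.

∘ Away from balance, one of the two martingale terms in (7) dominates.

Let $W:=W_a-W_s$. Write $Q^\circ$ for the reflection of $W(t)+dt$ on $[0,\kappa]$, started at 0, and $\ell$ for its regulator at 0.

**Lemma 9.** *Suppose that $\delta\sqrt n\to d\in\mathbb R$, and that either $K=\sqrt n$ (put $\kappa=1$) or $K/\sqrt n\to\infty$ (put $\kappa=\infty$). Then*
$$\big(\hat A(n\,\cdot),\hat S(B(n\,\cdot)),Q(n\,\cdot),I(n\,\cdot)\big)/\sqrt n\ \Rightarrow\ (W_a,W_s,Q^\circ,\ell).$$

*Proof.* By Lemma 5, $B(nt)/n\to t$ locally uniformly in probability. Hence $X(n\,\cdot)/\sqrt n$ converges jointly with the first two components, and its limit is $W(t)+dt$. Now apply continuity of the reflection map to (3). If $\kappa=\infty$, the probability of a loss in $[0,cn]$ tends to 0, so the one-sided map applies. □

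*Proof of Theorem 8.* The function $v$ is continuous on $[-\infty,\infty]$. It therefore suffices to treat sequences of loads with $\delta K\to d\in[-\infty,\infty]$.

*– Finite $d$.* Take $n=K^2$. By the central limit theorem, $p_n$ in Lemma 2 has a positive limit, so $\|N\|_4=O(n)$. By Lemmas 4 and 5, the squares of
$$N/n,\qquad M^s_N/\sqrt n,\qquad J/\sqrt n\tag{9}$$
are UI. In particular, $\theta\to1$.

Realize the convergence in Lemma 9 almost surely, with $T/n=T^\circ$ an independent standard exponential variable. Put $\tau^\circ:=\inf\{t\ge T^\circ:Q^\circ(t)=0\}$. Almost surely $T^\circ<\tau^\circ<\infty$, and $\ell$ increases on every right neighborhood of $\tau^\circ$.

Since $Q(\tau)=1$, we have $\liminf\tau/n\ge\tau^\circ$. For each $\varepsilon>0$ and all large $K$, the idle time increases on $(n\tau^\circ,n(\tau^\circ+\varepsilon))$, and the next arrival follows within time $o(n)$. Thus $\tau/n\to\tau^\circ$.

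As $M_N^s=\hat S(B(\tau))$ and $J=I(\tau)$, the vector (9) converges to $(\tau^\circ,W_s(\tau^\circ),\ell(\tau^\circ))$. Proposition 3 and (7) give
$$v_K(\rho)\to\frac{\mathrm E\big(W_s(\tau^\circ)-\ell(\tau^\circ)+\gamma\tau^\circ\big)^2}{\mathrm E\tau^\circ},\qquad\gamma:=\frac{\mathrm E\ell(\tau^\circ)}{\mathrm E\tau^\circ}.\tag{10}$$

To evaluate this limit, put $\beta:=2d/\sigma^2$. Let $\pi$ be the probability measure on $[0,1]$ with density proportional to $e^{\beta x}$, and let
$$w(x):=\frac{1-e^{-\beta x}}{1-e^{-\beta}},$$
with $w(x)=x$ if $\beta=0$. If $g'=1-w$, then $\frac12\sigma^2g''+d\,g'$ is constant, $g'(0)=1$ and $g'(1)=0$. Apply Itô's formula to $g(Q^\circ)$, using $Q^\circ(0)=Q^\circ(\tau^\circ)=0$. Taking expectations identifies the constant as $-\gamma$, and we obtain
$$W_s(\tau^\circ)-\ell(\tau^\circ)+\gamma\tau^\circ=\int_0^{\tau^\circ}(1-w(Q^\circ))\,\mathrm dW_a+\int_0^{\tau^\circ}w(Q^\circ)\,\mathrm dW_s.\tag{11}$$

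For continuous $\phi$, the equation $\frac12\sigma^2F''+d\,F'=\phi-\pi(\phi)$ has a solution with $F'(0)=F'(1)=0$. Itô's formula then gives $\mathrm E\int_0^{\tau^\circ}\phi(Q^\circ)\,\mathrm dt=\pi(\phi)\,\mathrm E\tau^\circ$. The limit in (10) is therefore $c_a^2\,\pi((1-w)^2)+c_s^2\,\pi(w^2)$. Direct integration yields
$$\pi\big((1-w)^2\big)=\frac{1-e^{-2\beta}-2\beta e^{-\beta}}{e^{\beta}(1-e^{-\beta})^3}=e^{-\beta/2}\,\frac{\sinh\beta-\beta}{4\sinh^3(\beta/2)}.$$
The substitution $x\mapsto1-x$ shows that $\pi(w^2)$ is the same expression with $-\beta$ in place of $\beta$. This proves (2).

*– The case $d=-\infty$.* Take $n=K/|\delta|$. Lemma 6 and $\mathrm EN^a\ge\rho n$ give
$$\Big\|\Lambda-\frac{\mathrm E\Lambda}{\mathrm EN^a}N^a\Big\|_2\le\|\Lambda\|_2\Big(1+\frac{\|N^a\|_2}{\mathrm EN^a}\Big)=o\big(\sqrt{\mathrm EN^a}\big).$$
They also give $\theta/\rho=\mathrm EN/\mathrm EN^a\to1$. Since $\mathrm E(M^a_{N^a})^2=c_a^2\,\mathrm EN^a$, the second form of (7) yields $v_K(\rho)\to c_a^2$.

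*– The case $d=\infty$.* Take $n=K^2$. Lemmas 5 and 7 give $\mathrm EJ^2=o(\mathrm EN)$, so $\theta\to1$ and
$$\Big\|J-\frac{\mathrm EJ}{\mathrm EN}N\Big\|_2\le\|J\|_2\Big(1+\frac{\|N\|_2}{\mathrm EN}\Big)=o\big(\sqrt{\mathrm EN}\big).$$
The first form of (7) yields $v_K(\rho)\to c_s^2$. □

**Remark 1.** Identity (11) explains the constant $1/3$. At balance, a fluctuation of the service process reaches the long-run output with weight $Q/K$, and a fluctuation of the arrival process with weight $1-Q/K$. Both weights are asymptotically uniform on $[0,1]$, so each has second moment $1/3$. ◊

**Corollary 10.** *Let $c_a,c_s>0$, and let $\mathscr C\subset(0,\rho^*)$ be a compact interval with 1 in its interior. Then*
$$\inf_{\rho\in\mathscr C}v_K(\rho)\to\min_\beta v(\beta)<\min\{c_a^2,c_s^2\}.$$
*Loads that attain the infimum up to $o(1)$ satisfy $\rho=1+O(1/K)$. If $c_a\ne c_s$, the minimum is strictly below $\sigma^2/3$.*

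*Proof.* From (2), $v(\beta)-c_s^2\sim-2c_s^2\beta e^{-\beta}$ as $\beta\to\infty$. Symmetrically, $v(\beta)<c_a^2$ for large negative $\beta$. Thus $v$ attains a minimum strictly below both of its limits. Also $v'(0)=(c_s^2-c_a^2)/6$. The claims now follow from Theorem 8. □

## 6. Finite horizons

In this section $\rho=1$. Define continuous functions $m_1$ and $m_2$ by
$$\int_0^\infty e^{-qz}m_1(z)\,\mathrm dz=\frac{\coth\sqrt{2q}}{q\sqrt{2q}},\qquad\int_0^\infty e^{-qz}m_2(z)\,\mathrm dz=\frac{\coth^2\sqrt{2q}}{q^2}.$$
Put $\Gamma(z):=(m_2(z)-m_1(z)^2)/z$ for $0<z<\infty$, and set $\Gamma(0):=1-2/\pi$ and $\Gamma(\infty):=1/3$.

**Theorem 11.** *Let $t\to\infty$ and $K\to\infty$, with $K=\infty$ allowed. If $\sigma^2t/K^2\to z\in[0,\infty]$, then*
$$\operatorname{Var}D(t)/t\to\sigma^2\,\Gamma(z).$$

We first compute the Brownian variance by evaluating it at an exponential time.

**Lemma 12.** *If $d=0$ and $\kappa\in\{1,\infty\}$, then $\operatorname{Var}(W_s(t)-\ell(t))=\sigma^2t\,\Gamma(\sigma^2t/\kappa^2)$.*

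*Proof.* Let $T_q$ be an independent exponential time of rate $q$, and put $\vartheta:=\sqrt{2q}/\sigma$. Define
$$f(x):=\frac{\cosh\vartheta(\kappa-x)}{\vartheta\sinh\vartheta\kappa},$$
read as $e^{-\vartheta x}/\vartheta$ if $\kappa=\infty$. Then $\frac12\sigma^2f''=qf$, $f'(0)=-1$ and $f'(\kappa)=0$. The $q$-resolvent density of $Q^\circ$ from 0 is the Green function $2f/\sigma^2$.

Apply Itô's formula to $e^{-qt}f(Q^\circ)$, to $e^{-qt}\ell f(Q^\circ)$ and to $e^{-qt}Wf(Q^\circ)$. The first two give
$$\mathrm E\ell(T_q)=f(0),\qquad\mathrm E\ell(T_q)^2=2f(0)^2.\tag{12}$$
The third gives
$$\mathrm E[W(T_q)\ell(T_q)]=\mathrm E\int_0^\infty e^{-qt}W\,\mathrm d\ell=\sigma^2\,\mathrm E\int_0^\infty e^{-qt}f'(Q^\circ)\,\mathrm dt=2\int_0^\kappa ff'\,\mathrm dx=-\frac{\sigma^2}{2q}.$$
Hence $\mathrm E[W(t)\ell(t)]=-\sigma^2t/2$.

The process $W_s+(c_s^2/\sigma^2)W$ is independent of $W$. Thus $\operatorname{Cov}(W_s(t),\ell(t))=c_s^2t/2$, and so $\operatorname{Var}(W_s(t)-\ell(t))=\operatorname{Var}\ell(t)$.

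For $\kappa=1$, (12) says that $\mathrm E\ell(t)^k=m_k(\sigma^2t)$ for $k=1,2$. For $\kappa=\infty$, it gives $\mathrm E\ell(t)=\sigma\sqrt{2t/\pi}$ and $\mathrm E\ell(t)^2=\sigma^2t$. □

*Proof of Theorem 11.* Suppose first that $z<\infty$, and use probes with $n=t$. The event $\{T>t\}$ has probability $e^{-1}$ and is independent of the queue. On it, $I(t)\le I(T)$. Lemma 5 therefore shows that $I(t)^2/t$ is UI.

By (4) and Lemma 4, $\sup_{u\le t}\hat S(u)^2/t$ is UI as well. Here $\|S(t)+1\|_2=O(t)$ follows in the same way as (6). By (3), $(D(t)-t)^2/t$ is then UI. The claim follows from Lemmas 9 and 12, applied with $n=K^2$ if $z>0$ and with $n=t$ if $z=0$.

Now suppose that $z=\infty$, and take $n=K^2$. By (3) and (4),
$$Z^*\le1+\max_{m\le N+1}|M^s_m|+J+(1-\theta)\tau.$$
The bounds for (9), together with (5), show that $(\tau/n)^2$ is UI and that $1-\theta=O(n^{-1/2})$. With Lemma 4, it follows that $(Z^*)^2/n$ is UI.

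Since $t/n\to\infty$, we have $\bar\nu\sim t/\mathrm E\tau$ in Proposition 3. Take $y=x\sqrt n$ in (8), divide by $\sqrt t$, pass to the limit, and then let $x\to\infty$. The error term vanishes, while $\mathrm EZ^2/\mathrm E\tau=\theta\,v_K(1)\to\sigma^2/3$. □

## 7. Discussion and concluding remarks

The conjecture of [8] holds whenever its right-hand side is finite and positive. The constants $1-2/\pi$ and $1/3$ are the two ends of one curve, with crossover at times of order $K^2$. As a by-product, the case $K=\infty$ of Theorem 11 needs only second moments.

Poisson sampling contributed in three ways. It produced independent cycles on the diffusion scale, it gave the exact restart property behind Lemmas 5 and 6, and it made the transforms in Lemma 12 explicit.

We have not obtained a rate of convergence, and one would expect this to require higher moments. Nor have we treated several servers. There the additional task is to control all residual service times when the queue is short, so as to obtain a substitute for Lemma 2.

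## 8. Appendix: Proofs for Section 4

*Proof of Lemma 6.* Here $K\le n=o(K^2)$. In Lemma 2 take $j=\lceil2n\rceil$. The difference $\sum_{i\le j}U_i/\rho-\sum_{i\le K+j}V_i$ has mean at least $K$ and variance $O(n)$, so $p_j\to1$. Lemma 1 gives $\|N^a\|_2=O(n)$. By (4) and Lemma 4, the variable $X^*:=\sup_{t<\tau}|\hat X(t)|$ has $(X^*)^2/n$ UI.

Within the probe cycle, consider the first busy cycle that contains a loss. Let $\Lambda'$ be its number of losses, with $\Lambda'=0$ if there is no such cycle. From just before its start to its last loss, $X$ increases by $K+\Lambda'$. As $\delta<0$, this increase is at most $2X^*$. Since $K^2/n\to\infty$,
$$\mathrm P(\Lambda>0)\le\mathrm P(2X^*\ge K)\to0,\qquad\mathrm E(\Lambda')^2\le4\,\mathrm E[(X^*)^2;2X^*\ge K]=o(n).$$
If that busy cycle is unmarked, the remaining losses form an independent copy of $\Lambda$. Otherwise there are no further losses. Therefore
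$$\|\Lambda\|_2\le\|\Lambda'\|_2+\mathrm P(\Lambda>0)^{1/2}\|\Lambda\|_2,$$
and the claim follows. □

*Proof of Lemma 7.* An overloaded queue rarely empties, and it need not regenerate when it is full. We therefore compare emptying times from different residual service times.

*– Step 1: the cycle is long.* Fix $c,\varepsilon>0$. The process $\hat X(n\,\cdot)/K$ is tight with continuous limit points, and $\delta K\to\infty$. Hence, with probability tending to 1, the fall of $X$ on $[0,cn]$ is less than $K$, and $X$ increases by more than $K$ over every subinterval of length $\varepsilon n$.

Every such subinterval then contains a loss. By (F), the system is nonempty throughout $[\varepsilon n,cn]$. Since $T/n$ is standard exponential and $c,\varepsilon$ are arbitrary, $N/n\to\infty$ in probability. Also, the event $G$ that a loss occurs in $(T,\tau)$ has probability tending to 1.

*– Step 2: a reference emptying time.* Put $s_m:=V_1+\dots+V_m$. For $x\in\mathbb R$, call the points $s_m$, $m\ge0$, *down-epochs*, and the points $x+a_j$, $j\ge0$, *up-epochs*. Let $H_x$ be the least $m$ such that some interval $(u,s_m]$ contains at least $K$ more down-epochs than up-epochs. Up-epochs before time 0 do not affect $H_x$.

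Suppose that the residual service time just after an arrival is $r>0$. Until the system empties, the future departures and arrivals are a shifted copy of this configuration with $x=-r$. As $Q\le K$, the system empties within $1+H_{-r}$ departures. If the arrival was lost, this number is exact, because departures exceed arrivals by $K$ between the last loss and the emptying.

On $G$, let $R$ be the residual service time at the first loss after $T$. Let $h$ be a median of the corresponding variable $H_{-R}$, conditionally on $G$. Then
$$\mathrm EN\ge\mathrm P(G)\,h/2,\tag{13}$$
and some $r>0$ satisfies $\mathrm P(H_{-r}\le h)\ge1/2$.

Put $r_0:=4(1+\sigma^2)$. By Lorden's and Markov's inequalities, the first nonnegative point of the form $-r+a_j$ exceeds $r_0$ with probability at most $1/4$. Conditioning on this point, we find $x\in[0,r_0]$ with
$$\mathrm P(H_x\le h)\ge1/4.$$

*– Step 3: shifting the arrivals.* Since $\rho$ is bounded away from $\rho^*$, there are $k$ and $p>0$, independent of $K$, with $\mathrm P(a_k-s_k\ge2r_0)\ge p$. We claim that
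$$\mathrm P(H_{x'}\le h+k)\ge p/4\qquad\text{for all }x'\in[-r_0,0).\tag{14}$$

Suppose that $H_x=m\le h$, with corresponding interval $(u,s_m]$. Let $j$ be the first index with $x+a_j>s_m$. These data are determined by $V_1,\dots,V_m$ and $U_1,\dots,U_j$. With conditional probability at least $p$,
$$a_{j+k}-a_j\ge s_{m+k}-s_m+2r_0,$$
and then $x'+a_{j+k}>s_{m+k}$.

On this event, every up-epoch $x'+a_i$ in $(u,s_{m+k}]$ has $i<j+k$. If $i<j$, then $x+a_i\in(u,s_m]$, because $x'<x$. Passing from $x$ and $(u,s_m]$ to $x'$ and $(u,s_{m+k}]$ thus adds $k$ down-epochs and at most $k$ up-epochs. Hence $H_{x'}\le m+k$, which proves (14).

*– Step 4: conclusion.* Consider any service start, and condition on the past, including the time of the next arrival. At most $K$ departures occur up to that arrival. By Lorden's inequality, with probability at least $3/4$, either the system empties first or the residual service time just after that arrival is at most $r_0$.

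By (14), the system therefore empties within $K+1+h+k$ services with probability at least $3p/16$. Lemma 1 gives $\|N\|_2=O(n+h)$. By Step 1 and (13), this is $O(\mathrm EN)$. □
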